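\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,cite}
\usepackage{hyperref}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Stable thin shells without ghosts in (2+1)-dimensional $F(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct circular thin shells with non-constant scalar curvature in (2+1)-dimensional $F(R)$ gravity and prove that they have no growing linear modes. The construction works in every theory having an anti--de Sitter vacuum with $F'>0$ and $F''>0$. The shell is a light, charged, conducting fluid under tension. It satisfies the dominant energy condition and has no double layer. The analysis covers all angular numbers and includes the bulk perturbations of the metric, the scalaron, and the electromagnetic field. Stability follows from an explicit inequality between the radius and the equation of state. As examples, we obtain stable bubbles of any radius and stable shells around non-rotating black holes of any mass. We also prove that constant curvature shells with a vacuum interior, positive energy, and no ghosts are always radially unstable.
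\end{abstract}

\section{Introduction}\label{intro}

Models of inflation and of the present cosmic acceleration have drawn attention to theories whose gravitational Lagrangian is a function $F(R)$ of the scalar curvature \cite{revfr}. These theories contain an additional scalar degree of freedom, the scalaron. The usual viability conditions are $F'(R)>0$, which excludes ghosts, and $F''(R)>0$, which keeps the scalaron well behaved. It is natural to ask which stable objects can be built from ordinary matter under these conditions.

Thin shells are among the simplest candidates. The junction formalism of general relativity \cite{israel} was extended to $F(R)$ gravity in Refs. \cite{dss,js}, and Eiroa and Figueroa-Aguirre have applied it to bubbles and to shells around black holes \cite{ef4,efnc,ef3,efN}. In four and more dimensions with constant curvature, they found stable shells of normal matter without ghosts only in the quadratic theory, with a jump of $R$ and hence a double layer \cite{efN}. In a non-quadratic model with non-constant $R$, their stable shells have either ghosts or exotic matter \cite{efnc}. In all these works the perturbation is a radial motion between two fixed geometries, so the scalaron is never excited. The restriction to radial motion also matters: fluid shells in general relativity have recently been found to possess growing non-radial modes \cite{psp}. In Newtonian gravity, Bi\v{c}\'ak and Schmidt had found a similar instability, and noted that it can be avoided when a tension balances an electric repulsion \cite{bs}.

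Three spacetime dimensions offer a setting where the complete problem can be treated. In general relativity, no non-charged shell with positive energy and causal sound speed between two BTZ black hole geometries \cite{btz} is radially stable \cite{bm}. In $F(R)$ gravity with constant curvature, Ref. \cite{ef3} exhibited charged shells of normal matter that are radially stable, but all of them require ghosts. In this paper we remove the ghosts and the restriction to radial motion. For every $F(R)$ with a viable anti--de Sitter vacuum, we construct light shells of normal matter, with $R$ continuous but not constant, that have no growing modes in the full linearized theory. To our knowledge, they are the first $F(R)$ shells with this property. The shell is a conductor under tension, as in Dirac's model of the electron \cite{dirac}. The proof uses the canonical energy \cite{hw}, the argument of Prabhu and Wald for its kinetic part \cite{pw}, and a reduction of its potential part in the spirit of Moncrief \cite{moncrief}.

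Section \ref{jc} presents the theory and its junction conditions. In Sec. \ref{tsh} we construct the shells and prove their stability; the precise result is stated at the end of Sec. \ref{stab}. Examples are given in Sec. \ref{examples} and the conclusions in Sec. \ref{conclu}. We set $c=G=1$.

\section{Junction conditions in (2+1)-dimensional $F(R)$ theories}\label{jc}

A timelike hypersurface $\Sigma$ separates an inner region $\mathcal M_1$ from an outer region $\mathcal M_2$. We write $[\Upsilon]=(\Upsilon_2-\Upsilon_1)|_\Sigma$ for a jump and $\partial_\perp$ for the derivative along the outward unit normal. Up to surface terms, the action is
\begin{equation}
I=\frac{1}{16\pi}\int F(R)\sqrt{-g}\,d^3x+\frac{1}{16\pi}\int_{\mathcal M_2}(-\mathcal F_{\alpha\beta}\mathcal F^{\alpha\beta})^{3/4}\sqrt{-g}\,d^3x-\int_\Sigma\sigma(n)\sqrt{-h}\,d^2x .
\label{action}
\end{equation}
The second term is the conformally invariant Maxwell field \cite{cataldo} also used in Ref. \cite{ef3}. The shell is a perfect conductor, so this field is confined to $\mathcal M_2$ and its pull-back to $\Sigma$ vanishes. The last term describes a fluid with particle density $n$, energy density $\sigma$, pressure $p=n\,d\sigma/dn-\sigma$, and squared sound speed $c_s^2=dp/d\sigma$.

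We assume that $F$ is smooth near a value $R_0=-6/\ell^2$ for which
\begin{equation}
2R_0F'(R_0)=3F(R_0),\qquad F_0'\equiv F'(R_0)>0,\qquad F''(R_0)>0 .
\label{viable}
\end{equation}
The first equality says that anti--de Sitter space with radius $\ell$ is a vacuum. We put $\ell=1$ except when stating the results. In terms of the first and second fundamental forms, the junction conditions without a double layer are \cite{js}
\begin{equation}
[h_{ij}]=[K^i{}_i]=[R]=0,\qquad 8\pi S_{ij}=-F'[K_{ij}]+F''[\partial_\perp R]\,h_{ij},
\label{junction}
\end{equation}
where $S_{ij}$ is the energy-momentum tensor of the shell. Taking the trace gives
\begin{equation}
F''[\partial_\perp R]=4\pi(p-\sigma).
\label{trace}
\end{equation}
Thus constant $R$ forces $p=\sigma$, and a shell under tension must excite the scalaron.

It is convenient to use the Einstein frame, defined by
\[
\Phi=F'(R)/F_0',\qquad \tilde g_{\mu\nu}=\Phi^2g_{\mu\nu},\qquad \chi=\sqrt2\ln\Phi .
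\]
This change of variables is invertible near $R_0$. We also dualize the electromagnetic field. Its field equation says that the Hodge dual of $(-\mathcal F_{\alpha\beta}\mathcal F^{\alpha\beta})^{-1/4}\mathcal F$ is a closed one-form. We write it as a constant times $d\psi$, where $\psi$ increases by $2\pi$ around the shell. The equations of motion then follow from
\begin{equation}
\frac{8\pi}{F_0'}I=\int\left(\frac{\tilde R}{2}-\frac{(\tilde\nabla\chi)^2}{2}-V\right)\sqrt{-\tilde g}\,d^3x-\int_{\mathcal M_2}q|\tilde\nabla\psi|^3\sqrt{-\tilde g}\,d^3x-\int_\Sigma\tilde\sigma\sqrt{-\tilde h}\,d^2x,
\label{einstein}
\end{equation}
with
\begin{equation}
V(\chi)=\frac{RF'-F}{2F_0'\Phi^3},\qquad q=\frac{(2Q^2)^{3/4}}{4F_0'},\qquad \tilde\sigma(\tilde n,\chi)=\frac{8\pi\,\sigma(\Phi\tilde n)}{F_0'\Phi^2}.
\label{defs}
\end{equation}
Here $Q$ is the charge, normalized so that the static electric field is $Q/r^2$, and $\tilde n=n/\Phi$. The pressure $\tilde p$ is rescaled like $\tilde\sigma$. The conductor condition becomes $\tilde\partial_\perp\psi=0$, the natural boundary condition of Eq. (\ref{einstein}). With subscripts denoting partial derivatives, the other conditions at $\Sigma$ are the continuity of $\tilde h_{ij}$ and $\chi$, together with
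\[
[\tilde K_{ij}]-\tilde h_{ij}[\tilde K]=-\tilde S_{ij},\qquad [\tilde\partial_\perp\chi]=\tilde\sigma_\chi=(\tilde p-\tilde\sigma)/\sqrt2 .
\]
They are equivalent to Eq. (\ref{junction}), because $K^i{}_j=\Phi(\tilde K^i{}_j-\delta^i_j\tilde\partial_\perp\chi/\sqrt2)$. Finally, Eq. (\ref{viable}) implies
\begin{equation}
V(0)=-1,\qquad V_\chi(0)=0,\qquad V_{\chi\chi}(0)=3+\frac{F_0'}{4F''(R_0)}>3 .
\label{mass}
\end{equation}
The scalaron therefore decays as $r^{-\Delta}$, with $\Delta=1+\sqrt{1+V_{\chi\chi}(0)}>3$.

\section{Circular thin shells: construction and stability}\label{tsh}

We consider static configurations
\[
d\tilde s^2=-N(\rho)^2dt^2+d\rho^2+r(\rho)^2d\theta^2,\qquad \chi=\chi(\rho),\qquad \psi=\theta,
\]
with the shell at $r=a$. A prime on any function other than $F$ means $d/d\rho$. We define $x=N'/N$ and $y=r'/r$, and we let $\mu=q/r^3$ in $\mathcal M_2$ and $\mu=0$ in $\mathcal M_1$. The field equations are
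\begin{align}
y'+y^2&=-\tfrac12\chi'^2-V-\mu, & x'+x^2&=-\tfrac12\chi'^2-V+2\mu, \label{bg1}\\
xy&=\tfrac12\chi'^2-V-\mu, & \chi''+(x+y)\chi'&=V_\chi . \label{bg2}
\end{align}
At the shell, $N$, $r$, and $\chi$ are continuous, while
\begin{equation}
[y]=-\tilde\sigma,\qquad [x]=\tilde p,\qquad [\chi']=\tilde\sigma_\chi .
\label{bgjump}
\end{equation}

\subsection{Case of constant $R$}\label{const}

When $\chi=0$ the two frames coincide, and the metric functions $A=r'^2$ are
\[
A_1=r^2-M_1,\qquad A_2=r^2-M_2+2q/r .
\]
The electromagnetic energy is positive for $q>0$. The geometry adopted in Ref. \cite{ef3} is the branch with the opposite sign, as explained in Ref. \cite{efN}.

For a moving shell, $[K^i{}_i]=0$ implies that $a\big(\sqrt{A_1+\dot a^2}-\sqrt{A_2+\dot a^2}\big)$ is constant, the dot denoting the proper time derivative \cite{ef3}. To first order in $\dot a^2$, this quantity is
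\[
\mathcal D(a)-\frac{\dot a^2}{2}\left(\frac1{y_2}-\frac1{y_1}\right),\qquad \mathcal D=a^2(y_1-y_2),
\]
with $y_i=\sqrt{A_i(a)}/a$. If $F_0'>0$ and $\sigma>0$, then $y_1>y_2$. A static shell is a critical point of $\mathcal D$, and it is unstable if $d^2\mathcal D/da^2>0$.

Since $d\mathcal D/da=-a[x+y]$, the sum $\Theta=x+y$ has the same value at both sides of a static shell. Equations (\ref{bg1}) and (\ref{bg2}) give $\Theta'=3-\Theta^2+\Theta y-y^2$ in each region, so
\[
\frac{d^2\mathcal D}{da^2}=(y_1-y_2)\left(\frac{\Theta^2-3}{y_1y_2}-1\right),\qquad \Theta=y_1+\frac1{y_1}.
\]
There are two possibilities:
\begin{itemize}
\item If $M_1\ge0$, then $y_1\le1$ and $\Theta^2-3\ge y_1^2>y_1y_2$, for either sign of $q$.
\item If $M_1<0$ and $q\ge0$, then $y_2(\Theta-y_2)=1-\mu\le1$. As $y_2<y_1$, this forces $y_2\le1/y_1$, so $y_1y_2\le1<\Theta^2-3$.
\end{itemize}
In both cases the shell is unstable. The first one proves, for all values of the parameters, the need for ghosts observed in the plots of Ref. \cite{ef3} for $[R]=0$. We therefore abandon constant curvature.

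\subsection{Case of non-constant $R$}\label{exist}

We prescribe the values $p_0<0$, $\sigma_0\ge|p_0|$, and $c_s^2>0$ at the static shell, and define
\begin{equation}
\epsilon=\frac{8\pi\ell\,|p_0|}{F_0'},\qquad \nu=\frac{\sigma_0+p_0}{|p_0|}\ge0 .
\label{param}
\end{equation}
Then $\tilde p=-\epsilon/\Phi^2$ and $\tilde\sigma=(1+\nu)\epsilon/\Phi^2$. By $\nu=0$ we mean a shell of pure tension, with $\sigma(n)$ constant, for which the fluid variables below are absent.

We choose either $M>0$, for a black hole with horizon radius $\sqrt M$, or $M=-1$, for a regular center. We also fix $a>0$ with $a^2>M$. The vacuum with mass $M$ has
\[
y_0=\sqrt{1-M/r^2},\qquad x_0=1/y_0 .
\]
We now construct a solution for small $\epsilon$. Throughout, the constants $C$ and the $O(\cdot)$ estimates may depend on $F$, $M$, $a$, $\nu$, and $c_s$, but not on $\epsilon$ or on the perturbation.

In $\mathcal M_1$ we start at $\rho=0$ with $\chi=\chi_*$ and $\chi'=0$. We take $(r,r',N,N')=(\sqrt M,0,0,1)$ for the black hole and $(0,1,1,0)$ for the center. Equation (\ref{bg1}) and $(Nr\chi')'=NrV_\chi$ form a Volterra system, whose solution is regular and depends smoothly on $\chi_*$. The first of Eqs. (\ref{bg2}) holds because $N'r'-Nr(\chi'^2/2-V)$ is constant and vanishes at $\rho=0$. For $\chi_*=0$ we recover the vacuum. There, $\phi_1=\partial\chi/\partial\chi_*$ is positive and increasing, since $V_{\chi\chi}>0$.

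In $\mathcal M_2$ we eliminate $x$ by Eq. (\ref{bg2}) and obtain an autonomous system for $(\chi,\chi',y,1/r)$. The equation for $x'$ is a consequence of the others. Infinity is the hyperbolic fixed point $(0,0,1,0)$, with eigenvalues $-\Delta$, $\Delta-2$, $-2$, and $-1$. Its stable manifold is three dimensional, depends smoothly on $q$, and contains the nearby orbits with $\chi\equiv0$. Along the vacuum orbit, its remaining tangent direction is given by the decaying solution $\phi_2$ of the linear scalaron equation. Since $V_{\chi\chi}>0$, we can take $\phi_2>0$ and $\phi_2'<0$. Near that orbit the manifold is therefore a graph
\[
\chi'=\chi\,G(\chi,y,1/r,q),
\]
where $G$ is smooth and negative, with $G=-\Delta$ at the fixed point.

Given $\chi_*$ and $\epsilon$, Eq. (\ref{bgjump}) fixes the outer data at $r=a$, and the first of Eqs. (\ref{bg2}) fixes $q$. The only condition left is $\chi_1'+\tilde\sigma_\chi-\chi_1G=0$. Its derivative with respect to $\chi_*$, at $\chi_*=\epsilon=0$, is $\phi_1'-G\phi_1>0$. The implicit function theorem gives a solution with $\chi_*=O(\epsilon)$. Its charge is determined by
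\begin{equation}
\mu(a)=\epsilon\,(x_0+y_0+\nu x_0)\big|_{r=a}+O(\epsilon^2)>0 .
\label{balance}
\end{equation}

In $\mathcal M_1$ we have $\chi=O(\epsilon)$ and $\chi'=O(\epsilon\rho)$. In $\mathcal M_2$, since $\Delta>3$, both $\chi$ and $\chi'$ are $O(\epsilon r^{-3})$. The first of Eqs. (\ref{bg1}) reads
\[
(r'^2-r^2)'=-2rr'\left(\tfrac12\chi'^2+V+1+\mu\right).
\]
Integrating it, we find, uniformly in $\rho$,
\begin{equation}
r^2y'=M+O(\epsilon),
\label{bgest}
\end{equation}
and $x=x_0+O(\epsilon)$, $y=y_0+O(\epsilon)$ in $\mathcal M_2$. The spacetime is asymptotically anti--de Sitter. Since $R=R_0+O(\epsilon)$, we have $F'>0$ and $F''>0$ throughout the static region. The radii in the two frames agree up to $O(\epsilon)$.

\subsection{Perturbations and their energy}\label{pert}

A growing mode is a solution of the linearized field equations and junction conditions proportional to $e^{st+im\theta}$, with $\re s>0$ and $m$ an integer. We use coordinates in which $\Sigma$ stays at a fixed $\rho$, and the metric perturbation is continuous there and smooth at each side. This can always be arranged by using Gaussian coordinates near $\Sigma$.

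The slices of constant $t$ have lapse $N+\delta N$, shift $B^i$, and metric
\[
\gamma=(1+\alpha)^2d\rho^2+r^2(1+b)^2(d\theta+w\,d\rho)^2 .
\]
The scalars become $\chi+\phi$ and $\theta+\eta$. The fluid particles carry a label $\theta+\lambda$, and $\tilde n$ is proportional to the norm of its gradient on $\Sigma$. Conservation of the charge and of the particle number makes $\eta$ and $\lambda$ single valued. We collect $(\alpha,b,w,\phi,\eta,\lambda)$ in a symbol $Y$, denote the background by $Y_0$, and define
\begin{equation}
\zeta=b'-w_\theta-y\alpha,\qquad u=\eta_\theta-b,\qquad v=r(\eta'-w),\qquad z=\lambda_\theta-b .
\label{vars}
\end{equation}
The quantity $\zeta$ is the perturbation of the geodesic curvature $\kappa$ of the circles of constant $\rho$. With $k=m/r$, these definitions give in $\mathcal M_2$
\begin{equation}
ikv=u'+\zeta+y\alpha .
\label{curl}
\end{equation}

We impose the standard boundary conditions:
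\begin{itemize}
\item At a center, the perturbation is smooth.
\item At a horizon, the orthonormal components of the metric perturbation, $\phi$, and $\zeta$ are $O(\rho^\beta)$ for some $\beta>0$, and each radial derivative lowers the order by one. This is the behavior of an ingoing growing wave, in a gauge where the horizon remains at $\rho=0$ with no expansion \cite{hw}.
\item At infinity, the metric obeys the Brown--Henneaux conditions \cite{bh}: the orthonormal components of its perturbation are $O(r^{-2})$, and the $\hat t\hat\rho$ and $\hat\theta\hat\rho$ ones are $O(r^{-3})$. Also $\phi=O(r^{-3})$, $\eta=O(1)$, and $\eta'=O(r^{-1})$. Derivatives with respect to $\rho$ do not worsen these orders. We allow either $\eta\to0$ or $N\eta'\to0$, which fix the electric flux distribution or the potential, respectively.
\end{itemize}

In the 2+1 decomposition (see Ref. \cite{hk} for fluid shells), the Lagrangian of Eq. (\ref{einstein}) is a kinetic term minus the functional
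\begin{equation}
\mathcal H=\int N\left(\tfrac12|D\chi|^2+V+q|D\psi|^3-\mathcal G\right)dA+\oint_\Sigma N\tilde\sigma\,dl .
\label{static}
\end{equation}
Here $D$ is the derivative on the slices, and $\mathcal G$ is their Gaussian curvature, including its Dirac delta at $\Sigma$. The kinetic term depends on the velocities $\Pi=\partial_tY-\mathcal L_BY_0$. These consist of the extrinsic curvature $\mathcal K_{ij}$ of the slices, the rates
\[
\pi_\chi=(\partial_t\phi-B^\rho\chi')/N,\qquad \pi_\psi=(\partial_t\eta-B^\theta)/N,
\]
and the components $\pi_\perp=B^\rho/N$ and $\pi_\parallel=a(\partial_t\lambda-B^\theta)/N$ of the velocity of the shell, up to sign. To second order, the kinetic term is $\pi\mathcal T$, where
\begin{equation}
\mathcal T=\int Nr\left(|\mathcal K_{ij}|^2-|\mathcal K|^2+|\pi_\chi|^2+3\mu r^2|\pi_\psi|^2\right)d\rho+Na\left(\tilde\sigma|\pi_\perp|^2+(\tilde\sigma+\tilde p)|\pi_\parallel|^2\right)_\Sigma .
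\label{kin}
\end{equation}
Similarly, let $\pi\mathcal W$ be the second order part of $\mathcal H$ at fixed $N$. Quadratic forms are extended to complex amplitudes as Hermitian forms.

The perturbation $\delta N$ only multiplies the linearized Hamiltonian constraint. The quadratic Lagrangian has no explicit dependence on $t$, so $\mathcal T+\mathcal W$ is conserved on solutions, up to the fluxes at the two ends. These fluxes are $O(\rho^{2\beta})$ at a horizon and vanish at a center. At infinity they are $O(1/r)$, except for the electromagnetic one, proportional to $N\eta'\partial_t\eta^*$, which vanishes with either boundary condition. For a growing mode the energy is thus both constant and proportional to $e^{2t\,\re s}$. Hence
\begin{equation}
\mathcal T+\mathcal W=0 .
\label{zero}
\end{equation}

The kinetic part is non-negative, by the argument of Ref. \cite{pw}. The momentum constraints state that $\mathcal T(\Pi,\mathcal L_ZY_0)=0$ for continuous, piecewise smooth vector fields $Z$ that decay at the ends. A change of slicing $t\to t+\vartheta$ leaves $Y$ unchanged and adds $\mathcal L_ZY_0$ to $\Pi$, with $Z=N^2D\vartheta$. Both the old and the new velocities satisfy the constraints, so $\mathcal T$ does not change. We choose $\vartheta$ from
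\begin{equation}
D_i(N^2D^i\vartheta)=-N\mathcal K .
\label{maximal}
\end{equation}
For each $m$ this is an ordinary differential equation. By the maximum principle, no nonzero homogeneous solution is regular at $\rho=0$ and vanishes at infinity. Variation of constants then gives a $C^1$ solution with these two properties. It has $Z=O(1/r)$ at infinity and $Z=O(\rho^{1+\min(\beta,1)})$ at a horizon, so the surface terms $r\mathcal K_{\rho i}Z^i$ vanish. In the new slicing $\mathcal K=0$, and Eq. (\ref{kin}) is a sum of squares.

Suppose now that $\mathcal W\ge0$. Then Eq. (\ref{zero}) gives $\mathcal T=0$, so $\Pi=0$ in the new slicing. This means that $sY=\mathcal L_BY_0$, with $B$ tangent to $\Sigma$. The diffeomorphism generated by $B/s$ removes both $Y$ and the shift. What remains is a lapse perturbation $\delta N=Nf$, with $f$ bounded and vanishing at infinity. The evolution equation for $\mathcal K$ reduces to $D_i(N^2D^if)=0$, so $f=0$. \emph{Therefore, a growing mode with $\mathcal W\ge0$ is pure gauge.}

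\subsection{Reduction of the potential energy}\label{red}

On the slices, let $\partial_\perp=(\partial_\rho-w\partial_\theta)/(1+\alpha)$ and let $\partial_l$ be the unit derivative along the circles. Then
\begin{equation}
\mathcal G=-\partial_\perp\kappa-\kappa^2-\frac{\partial_l^2\alpha}{1+\alpha}.
\label{gauss}
\end{equation}
After an integration by parts, the curvature term of $\mathcal H$ is $-\int\kappa\,\partial_\perp N\,dA$. The surface terms have no second order part under our boundary conditions. For real perturbations, the second order terms of the integrands, divided by $Nr$, are
\begin{align*}
\text{gravity:}\quad& x\alpha(\zeta+yb),\\
\text{scalaron:}\quad& \tfrac12(\phi'-\chi'\alpha)^2+\tfrac12\phi_\theta^2/r^2+\tfrac12V_{\chi\chi}\phi^2+V_\chi\phi(\alpha+b)\\
&\qquad+\chi'(b\phi'-w\phi_\theta)+(V-\tfrac12\chi'^2)\alpha b,\\
\text{electromagnetic:}\quad& \mu\left(3u^2+3\alpha u+\alpha b+\tfrac32v^2\right),\\
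\text{shell:}\quad& \tfrac12c_s^2(\tilde\sigma+\tilde p)z^2+\tilde n\tilde\sigma_{\tilde n\chi}z\phi+\tfrac12\tilde\sigma_{\chi\chi}\phi^2+\tilde\sigma_\chi\phi b .
\end{align*}
The terms in $\alpha b$ cancel by Eq. (\ref{bg2}). By the scalaron equation, an integration by parts turns $V_\chi\phi b+\chi'(b\phi'-w\phi_\theta)$ into $-\chi'\phi(\zeta+y\alpha)$. It also produces a term at $\Sigma$ that cancels $\tilde\sigma_\chi\phi b$. We obtain
\begin{equation}
\mathcal W=\int Nr\,\mathcal B(Y)\,d\rho+(Na\,\mathcal S)_\Sigma,
\label{W}
\end{equation}
where
\begin{align*}
\mathcal B={}&2x\,\re\alpha^*\zeta+|\phi'-\chi'\alpha|^2+(k^2+V_{\chi\chi})|\phi|^2+2\,\re\phi^*\{(V_\chi-y\chi')\alpha-\chi'\zeta\}\\
&+3\mu\left(2|u|^2+2\,\re\alpha^*u+|v|^2\right),\\
\mathcal S={}&c_s^2(\tilde\sigma+\tilde p)|z|^2+2\tilde n\tilde\sigma_{\tilde n\chi}\re z^*\phi+\tilde\sigma_{\chi\chi}|\phi|^2 .
\end{align*}
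The Hamiltonian constraint equates $\mathcal G$ with the energy density. Using Eq. (\ref{gauss}) and defining $P=k^2+y'$, its linearization is
\begin{align}
\zeta'+2y\zeta&=(P+\chi'^2)\alpha-\chi'\phi'-V_\chi\phi-3\mu u,\label{ham}\\
[\zeta]&=J\equiv-(\tilde\sigma+\tilde p)z-\tilde\sigma_\chi\phi .\label{hamjump}
\end{align}

In each region, a radial displacement $X$ generates the perturbation $Y_X$ with
\[
(\alpha,\zeta,\phi,u,v)=(X',\,PX,\,\chi'X,\,-yX,\,-ikX),
\]
which satisfies Eqs. (\ref{curl}) and (\ref{ham}). If $Y$ satisfies them too, the sesquilinear form associated with $\mathcal B$ obeys
\begin{equation}
Nr\,\mathcal B(Y,Y_X)=\left(NrX^*\mathcal C(Y)\right)',\qquad \mathcal C(Y)=x\zeta+(V_\chi-y\chi')\phi+3\mu u .
\label{ident}
\end{equation}
Indeed, the coefficient of $X'^*$ in $\mathcal B(Y,Y_X)$ is $\mathcal C$. After using Eq. (\ref{curl}), the coefficient of $X^*$ is
\[
xP\alpha+\chi''(\phi'-\chi'\alpha)+(V_{\chi\chi}-y')\chi'\phi+\chi'(V_\chi-y\chi')\alpha-\chi'^2\zeta+3\mu(u'+\zeta-2yu).
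\]
This equals $\mathcal C'+(x+y)\mathcal C$, by Eq. (\ref{ham}), the scalaron equation, $\mu'=-3y\mu$, and $x'+x^2-xy=3\mu-\chi'^2$.

We now write $Y=\hat Y+Y_X$, where $X$ may jump at $\Sigma$, and we call $\xi$ the inner value of $X$ at the shell. The choice of $X$ depends on the mode:
\begin{itemize}
\item[(a)] Except when $M=-1$ and $|m|=1$, Eq. (\ref{bgest}) gives $r^2|P|\ge(1+m^2)/C$ for small $\epsilon$. We take $X=\zeta/P$, so that $\hat\zeta=0$.
\item[(b)] When $M=-1$ and $|m|=1$, we take $X=-\int_\rho^\infty\alpha\,d\rho$, so that $\hat\alpha=0$ and $X$ is continuous.
\end{itemize}
Equation (\ref{ident}) then gives the exact formula
\begin{equation}
\mathcal W=\int Nr\,\mathcal B(\hat Y)\,d\rho+Na\left(\mathcal S-\left[\re X^*\{2\mathcal C(\hat Y)+\mathcal C(Y_X)\}\right]\right)_\Sigma+\mathcal W_\infty,
\label{Wred}
\end{equation}
with $\mathcal C(Y_X)=\{xP+(V_\chi-y\chi')\chi'-3\mu y\}X$. There is no contribution from $\rho=0$: at a horizon $X=O(\rho^\beta)$, while at a center $X$ and $\mathcal C$ are bounded and $r\to0$.

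The term at infinity is $\mathcal W_\infty=\lim NrxP|X|^2$, and it is never negative. In case (b) it vanishes because $X=O(r^{-2})$. In case (a), $X$ has a finite limit by Eq. (\ref{ham}), and $P>0$ unless $M=-1$ and $m=0$. For $m=0$, the radial momentum constraint is the mass conservation law
\[
\partial_t\{\zeta+(y-x)b+\chi'\phi\}=0 .
\]
A growing mode then has $\zeta=O(r^{-4})$, so $X\to0$ and $\mathcal W_\infty=0$.

\subsection{Stability}\label{stab}

We will show that $\mathcal W\ge0$ for small $\epsilon$, uniformly in $m$, provided that
\begin{equation}
x_0(a)^2<\Gamma\equiv\frac{20+16\nu}{12+20\nu+8\nu/c_s^2+9\nu^2}.
\label{crit}
\end{equation}
Note that $\Gamma\le5/3$. Since $x_0<1$ for $M=-1$, and $x_0$ decreases outwards for $M>0$, this condition gives $x_0^2<5/3$ in all of $\mathcal M_2$.

We measure the perturbation by the finite quantity
\[
\mathcal N^2=\int Nr\left\{|\hat\phi'|^2+(1+k^2)|\hat\phi|^2+\mu(|\hat u|^2+|\hat v|^2)\right\}d\rho+\epsilon\left\{(1+m^2)|\xi|^2+\nu|z|^2\right\}.
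\]
The one dimensional trace inequality bounds $\hat\phi$ by $C\mathcal N$ at both sides of $\Sigma$. Hence, at the shell, $\phi=\hat\phi_1+\chi_1'\xi=O(\mathcal N)$ and $J=O(\sqrt\epsilon\,\mathcal N)$.

\paragraph{The bulk terms.}
In case (a), Eq. (\ref{ham}) is algebraic:
\[
\hat\alpha=\frac{\chi'\hat\phi'+V_\chi\hat\phi+3\mu\hat u}{P+\chi'^2},\qquad |\hat\alpha|\le C\epsilon\left(|\hat\phi'|+|\hat\phi|+|\hat u|\right),
\]
where $\hat u$ is omitted in $\mathcal M_1$. In case (b) it reads
\[
(r^2\hat\zeta)'=-r^2(\chi'\hat\phi'+V_\chi\hat\phi+3\mu\hat u),\qquad [\hat\zeta]=J-[P]\xi,
\]
with $[P]=O(\epsilon)$. Integrating from the center and using the Cauchy--Schwarz inequality, we get $|\hat\zeta|\le C\epsilon\mathcal N$ in $\mathcal M_1$ and $|\hat\zeta|\le C\sqrt\epsilon\,\mathcal N/r^2$ in $\mathcal M_2$.

In both cases $\hat\alpha^*\hat\zeta=0$. The other terms of $\mathcal B(\hat Y)$ that contain $\hat\alpha$ or $\hat\zeta$ have coefficients that are $O(\epsilon)$ in $\mathcal M_1$ and $O(\mu)$ in $\mathcal M_2$. It follows that
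\begin{equation}
\int Nr\,\mathcal B(\hat Y)\,d\rho=\int Nr\left\{|\hat\phi'|^2+(k^2+V_{\chi\chi})|\hat\phi|^2+3\mu(2|\hat u|^2+|\hat v|^2)\right\}d\rho+O(\epsilon)\mathcal N^2,
\label{bulk}
\end{equation}
and also that
\begin{equation}
\int Nr\mu\,|\hat u|\,|\hat\zeta+y\hat\alpha|\,d\rho=O(\epsilon)\mathcal N^2 .
\label{small}
\end{equation}

\paragraph{The electromagnetic field at the shell.}
We need to control the value of $\hat u$ at $\Sigma$. On $r\ge a$ we define
\[
\Theta_0=x_0+y_0,\qquad d=y_0-x_0,\qquad \Omega=\sqrt{\frac{k^2}{2}+\frac{\Theta_0^2}{16}},\qquad L=\Omega+\frac d4 .
\]
Then $L\ge y_0/2$, and $L$ is comparable to $1+|k|$. In the vacuum geometry, $k'=-y_0k$, $d'=-\Theta_0d$, and $\Theta_0'=-d^2$. Substitution gives
\[
2L^2-k^2-(2y_0-x_0)L-L'=\frac{3-x_0^2}{4}\left(1-\frac{\Theta_0}{4\Omega}\right)\ge0 .
\]
On the actual background, therefore, $k^2+(2y-x)L+L'\le(2+C\epsilon)L^2$. We use Eq. (\ref{curl}) to eliminate $\hat u'$, together with $2|k\hat u\hat v|\le k^2|\hat u|^2/L+L|\hat v|^2$, and obtain
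\[
-\left(\frac{Nr\mu}{L}|\hat u|^2\right)'\le Nr\mu\left\{\frac{k^2+(2y-x)L+L'}{L^2}|\hat u|^2+|\hat v|^2+\frac2L|\hat u|\,|\hat\zeta+y\hat\alpha|\right\}.
\]
Since $\hat u$ is bounded and $Nr\mu\to0$, integration and Eq. (\ref{small}) yield
\begin{equation}
\int Nr\mu\left(2|\hat u|^2+|\hat v|^2\right)d\rho\ge\left(\frac{Na\mu}{L}|\hat u|^2\right)_\Sigma-C\epsilon\mathcal N^2 .
\label{tracein}
\end{equation}

\paragraph{The shell terms.}
In the rest of this subsection, all background functions outside integrals are evaluated at $r=a$. In case (a), Eq. (\ref{hamjump}) gives $P_2X_2=P_1\xi+J$. Hence $X_2-\xi=O(\sqrt\epsilon\,\mathcal N)$, and
\[
-[xP|X|^2]=P_1\left(-\tilde p+\frac{x_2[P]}{P_2}\right)|\xi|^2-\frac{2x_2P_1}{P_2}\re\xi^*J-\frac{x_2}{P_2}|J|^2 .
\]
In case (b), $X_2=\xi$ and
\[
-[2x\,\re X^*\hat\zeta+xP|X|^2]=(-\tilde pP_1+x_2[P])|\xi|^2-2x_2\re\xi^*J-2\tilde p\,\re\xi^*\hat\zeta_1 .
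\]
From Eqs. (\ref{bg1}), (\ref{bgjump}), and (\ref{balance}),
\[
P_1=k^2+1-y_0^2+O(\epsilon),\qquad [P]=\epsilon\{d+\nu(2y_0-x_0)\}+O(\epsilon^2).
\]
All the remaining terms that involve the scalaron are $O(\sqrt\epsilon)\mathcal N^2$. Using $d^2=x_0^2+y_0^2-2$, in both cases the expression multiplying $Na$ in Eq. (\ref{Wred}) is
\begin{align}
&\epsilon\left\{\left(k^2-d^2+\nu(2-x_0^2)\right)|\xi|^2+2\nu x_0\re\xi^*z+\nu c_s^2|z|^2\right\}\nonumber\\
&\qquad+3\mu y_0|\xi|^2-6\mu\,\re X_2^*\hat u+O(\sqrt\epsilon)\mathcal N^2 .
\label{shell}
\end{align}

\paragraph{Positivity.}
Fix $0<\delta<1/2$. We set aside a fraction $\delta$ of the electromagnetic integral in Eq. (\ref{bulk}) and of the term in $|z|^2$. To the rest of the integral we apply Eq. (\ref{tracein}), and then we complete the squares:
\begin{align*}
\frac{3(1-\delta)\mu}{L}|\hat u|^2-6\mu\,\re X_2^*\hat u&\ge-\frac{3\mu L}{1-\delta}|X_2|^2=-\frac{3\mu L}{1-\delta}|\xi|^2+O(\epsilon)\mathcal N^2,\\
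(1-\delta)c_s^2|z|^2+2x_0\re\xi^*z&\ge-\frac{x_0^2}{(1-\delta)c_s^2}|\xi|^2 .
\end{align*}
With Eq. (\ref{balance}), and since $V_{\chi\chi}\ge3$ for small $\epsilon$, we arrive at
\begin{align}
\mathcal W\ge{}&\int Nr\left\{|\hat\phi'|^2+(k^2+3)|\hat\phi|^2+3\delta\mu(2|\hat u|^2+|\hat v|^2)\right\}d\rho\nonumber\\
&+\epsilon Na\left\{\big(H-C\delta(1+|k|)\big)|\xi|^2+\delta\nu c_s^2|z|^2\right\}-C\sqrt\epsilon\,\mathcal N^2,
\label{lower}
\end{align}
where
\[
H=k^2-d^2+\nu\left(2-x_0^2-\frac{x_0^2}{c_s^2}\right)+3(\Theta_0+\nu x_0)(y_0-L).
\]
Substituting $k^2=2\Omega^2-\Theta_0^2/8$, $y_0-L=3\Theta_0/4-x_0/2-\Omega$, and $\Theta_0^2-d^2=4$, this becomes
\begin{equation}
H=2\left(\Omega-\frac{3(\Theta_0+\nu x_0)}{4}\right)^2+\frac{5+4\nu}{2}\left(1-\frac{x_0^2}{\Gamma}\right).
\label{H}
\end{equation}
Under condition (\ref{crit}) the last term is positive. Since $\Omega\ge|k|/\sqrt2$, we get $H\ge(1+k^2)/C$ for all $m$. We first choose $\delta$ small and then $\epsilon$ small, both independently of $m$. Equation (\ref{lower}) gives $\mathcal W\ge\mathcal N^2/C\ge0$, and by Sec. \ref{pert} the mode is pure gauge. We have proved the following result.

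\begin{quote}
\emph{Let $F$ satisfy Eq. (\ref{viable}). Choose $M>0$ or $M=-1$, a radius $a>0$ with $a^2>M\ell^2$, and fluid parameters $\nu\ge0$ and $c_s^2>0$, such that
\begin{equation}
\frac{a^2}{a^2-M\ell^2}<\frac{20+16\nu}{12+20\nu+8\nu/c_s^2+9\nu^2}.
\label{main}
\end{equation}
Then there is $\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, the theory (\ref{action}) has a static, asymptotically anti--de Sitter solution with a charged shell at $r=a$. The shell has $p_0=-\epsilon F_0'/(8\pi\ell)$ and $\sigma_0=(1+\nu)|p_0|$. The solution has $F'>0$ and $F''>0$ throughout the static region and no double layer. Every growing mode, with any angular number, is pure gauge.}
\end{quote}

\section{Examples of anti--de Sitter spacetimes}\label{examples}

Condition (\ref{main}) depends on the theory only through $\ell$; the rest of $F$ affects the profile of $R$ and the value of $\epsilon_0$. A simple admissible theory is $F(R)=R-2\Lambda+\alpha_0R^2$, with $\alpha_0>0$ and $-1/8<\alpha_0\Lambda<0$. It has
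\[
R_0=\frac{1-\sqrt{1-24\alpha_0\Lambda}}{2\alpha_0}<0,\qquad F_0'=2-\sqrt{1-24\alpha_0\Lambda}>0 .
\]
Any smooth correction that is small in the $C^2$ norm near $R_0$ is also allowed.

In all the examples $\sigma_0\ge|p_0|$, so the shell satisfies the dominant energy condition, strictly if $\nu>0$. In particular, it is made of normal matter in the sense of Ref. \cite{ef3}. With $A=a^2/\ell^2-M$, Eq. (\ref{balance}) gives its charge:
\[
(2Q^2)^{3/4}=32\pi a^2\left(\frac{\sigma_0a^2}{\ell^2\sqrt A}+|p_0|\sqrt A\right)\big(1+O(\epsilon)\big).
\]

\subsection{Charged bubble}

For $M=-1$ the inner region has a smooth center, and Eq. (\ref{main}) reads $a^2/(a^2+\ell^2)<\Gamma$. There are two possibilities:
\begin{itemize}
\item If $9\nu^2+(4+8/c_s^2)\nu\le8$, then $\Gamma\ge1$ and sufficiently light bubbles of any given radius are stable. This includes pure tension.
\item Otherwise, they are stable for $a^2<\ell^2\Gamma/(1-\Gamma)$.
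\end{itemize}
Thus, for any ratio $-1\le p_0/\sigma_0<0$ and any sound speed $0<c_s\le1$, there are stable bubbles without ghosts.

\subsection{Charged thin shell surrounding a black hole}

For $M>0$ the shell encloses a non-charged black hole with horizon radius $r_h=\ell\sqrt M$. Condition (\ref{main}) becomes
\[
9\nu^2+\left(4+\frac{8}{c_s^2}\right)\nu<8,\qquad \frac{a^2}{r_h^2}>\frac{\Gamma}{\Gamma-1},
\]
with no restriction on $M$. Two simple cases are:
\begin{itemize}
\item For pure tension, $\Gamma=5/3$ and light shells are stable when $a>\sqrt{5/2}\,r_h$. In this case Eq. (\ref{junction}) gives $[K_{ij}]=0$, so the shell appears in the geometry only through the jump of $\partial_\perp R$ \cite{js}.
\item For a fluid with $p_0=-4\sigma_0/5$ and $c_s=1$, we have $\nu=1/4$ and $\Gamma=384/313$. Light shells are stable when $a^2>384\,r_h^2/71$, in particular for $a\ge7r_h/3$.
\end{itemize}

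\section{Conclusions}\label{conclu}

We have shown that stable thin shells of normal matter in (2+1)-dimensional $F(R)$ gravity do not need ghosts. The obstruction found in Ref. \cite{ef3} is real when $R$ has a single constant value: the junction conditions then impose $p=\sigma$, and the ghost-free shells with positive energy and a vacuum interior are radially unstable. Once the scalaron is allowed to vary, the shell can be under tension and be supported by its charge.

The resulting bubbles and shells around black holes exist in every theory with a viable anti--de Sitter vacuum, quadratic or not. They have no double layer and satisfy the dominant energy condition. Under condition (\ref{main}) they have no growing modes, radial or non-radial, with all the bulk fields included and with either electromagnetic boundary condition.

The result has some limits. It concerns linear mode stability. It applies to light shells, and we have not computed the threshold $\epsilon_0$. Condition (\ref{main}) is sufficient, and we do not claim that it is necessary. The conformal Maxwell field in the bulk satisfies the weak energy condition, but not the dominant one, since its angular pressure is twice its energy density. The identities of Sec. \ref{red} do not rely on the smallness of $\epsilon$, so they can serve as a starting point for the study of heavy shells.

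\end{document}
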